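\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[left=3cm,right=3cm,top=3.5cm,bottom=3.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\inv}{inv}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathrm H}
\newcommand{\cU}{\mathcal U}
\renewcommand{\leq}{\leqslant}

\title[The Brauer--Manin criterion for Fermat near misses]{A Short Proof of the Brauer--Manin Criterion for Fermat Near Misses}
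\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alessandr\`i and He determined the odd squarefree integers $m>1$ for which the surface $x^4+y^4-w^2=m^2$ has an integral Brauer--Manin obstruction to the Hasse principle. We give a short proof of their criterion. It uses no computer algebra and no tables of elliptic curves, and it does not require $m$ to be squarefree.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

A reciprocity law may prevent an equation from having integer solutions even though it is soluble everywhere locally. Colliot-Th\'el\`ene and Wittenberg \cite{CTW} proved that no such \emph{integral Brauer--Manin obstruction} arises for sums of three cubes, whereas Lyczak, Mitankin and Uppal \cite{LMU} found obstructions for other diagonal cubic forms. A quartic analogue is given by the ``Fermat near misses'' $x^4+y^4-w^2=n$ studied by Alessandr\`i and Loughran \cite{AL}. This paper is about the equations
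\begin{equation}\label{eq:main}
  x^4+y^4-w^2=m^2 .
\end{equation}

Let $\omega_j(m)$ be the number of primes $q\equiv j\pmod 8$ that divide $m$ to an odd power. For squarefree $m$, the following is the main theorem of Alessandr\`i and He \cite[Theorem~1.1]{AH}.

\begin{theorem}\label{thm:main}
Let $m$ be a positive odd integer which is not a square. Equation \eqref{eq:main} has an integral Brauer--Manin obstruction to the Hasse principle if and only if $\omega_5(m)=0$ and $\omega_3(m)$ is odd.
\end{theorem}

To rule out an obstruction one has to control the whole Brauer group of the affine surface $U$ given by \eqref{eq:main}. Let $X\subset\PP(1,1,1,2)$ be its compactification $x^4+y^4-m^2z^4=w^2$. We prove the following form of \cite[Theorem~1.2]{AH} along the way.

\begin{theorem}\label{thm:brauer}
For $m$ as above, $\Br U=\Br X$. The group $\Br U/\Br\Q$ is isomorphic to $(\Z/2\Z)^2$ and is generated by the quaternion algebras
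\[
  \alpha=(m,\,1-\theta),\qquad \beta=(2,\,1+\theta^2),\qquad\text{where }\ \theta=\frac{w-y^2}{x^2-m}.
\]
\end{theorem}

The only earlier proof of these results that we know is the one in \cite{AH}. There the algebraic part of $\Br U$ is found by a \texttt{Magma} search through subgroups of the Weyl group $W(E_7)$. The transcendental part is found from the isogeny class of the elliptic curve $D=X\setminus U$, its $4$-torsion points over $\Q(\sqrt m)$ and an explicit isogeny. Two generators are then evaluated case by case at $2$ and at the primes dividing $m$. We shorten this in three ways.

First, we treat all of $\Br U$ at once. The method is that of \cite[Proposition~3.1 and Lemme~3.2]{CTW}, also used in \cite{BL} and \cite{AH}: one restricts a class to lines, and its residue along $D$ then produces torsion points on a curve isogenous to $D$. Lines over $\Q(\sqrt m)$ are used in \cite{AH}. We add the lines over $\Q(\sqrt{-m})$, which forces the torsion points to be defined over $\Q$. A non-zero residue would give at least eight of them, and reduction modulo $3$ leaves room for only seven.

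Second, we evaluate the obstructing class as a single symbol with constant entry $2$. Up to a constant, $\beta$ is the sum of the two generators of \cite{AH}, where that sum is already linked to the degree two singular fibre of a conic bundle but is evaluated term by term. In the form $(2,1+\theta^2)$ its invariants can be read off from the equation of the conic.

Third, we never determine the image of the evaluation map of $\alpha$. We evaluate $\alpha$ only at a few explicit points, and these also give local solubility without the Weil bounds.

The conic bundle is due to \cite{AL}, and the calculation of $\Br X$ from it is standard; compare \cite[\S11.3]{CTS} and \cite[Corollary~3.1]{AH}. Smaller borrowings from \cite{AH} are indicated where they occur. No result of \cite{AH} or \cite{AL} is assumed.

\subsection{Structure of the paper}
Section~\ref{sec:prelim} lists the general facts that we use and describes the conic bundle. Theorem~\ref{thm:brauer} is proved in Section~\ref{sec:brauer}. Section~\ref{sec:local} contains the Hilbert symbol calculations, and Theorem~\ref{thm:main} is deduced in Section~\ref{sec:proof}.

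\begin{notation}
Throughout, $m$ is positive, odd and not a square. We write $\cU$ for the $\Z$-scheme defined by \eqref{eq:main}, with coordinates $(x,y,w)$, and put $\cU(\A_\Z)=\prod_v\cU(\Z_v)$, where $v$ runs over the places of $\Q$ and $\Z_\infty=\R$. The $p$-adic valuation is $v_p$, and the Hilbert symbol at $v$ is $(a,b)_v\in\{\pm1\}$. Cohomology is \'etale, and quadratic characters are identified with square classes.
\end{notation}

\section{Preliminaries}\label{sec:prelim}

\subsection{Brauer groups and the integral obstruction}
Following \cite{CTX}, let $\cU(\A_\Z)^{\Br}$ be the set of $(P_v)\in\cU(\A_\Z)$ such that $\sum_v\inv_vA(P_v)=0$ for all $A\in\Br U$. An \emph{integral Brauer--Manin obstruction to the Hasse principle} means that this set is empty while $\cU(\A_\Z)$ is not. Constant classes impose no condition, by the reciprocity law. Each map $P\mapsto\inv_vA(P)$ is locally constant on $U(\Q_v)$ \cite[Proposition~8.2.9]{Poo}.

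We use four general facts. In them, $k$ is a field of characteristic $0$, and $Y$ and $Y'$ are smooth integral $k$-schemes of finite type.
\begin{enumerate}
\item[(B1)] \emph{Purity} \cite[\S3.7]{CTS}. The group $\Br Y$ is the subgroup of $\Br k(Y)$ on which the residues $\partial_Z\colon\Br k(Y)\to\HH^1(k(Z),\Q/\Z)$ along all prime divisors $Z\subset Y$ vanish. If $Z$ is smooth and $A\in\Br(Y\setminus Z)$, then $\partial_ZA$ lies in the subgroup $\HH^1(Z,\Q/\Z)$.
\item[(B2)] \emph{Functoriality} \cite[Theorem~3.7.5]{CTS}. For such $Z$ and $A$, let $f\colon Y'\to Y$ be a morphism for which the scheme $Z'=f^{-1}(Z)$ is a smooth prime divisor. Then $\partial_{Z'}(f^*A)=f^*(\partial_ZA)$.
\item[(B3)] \emph{Faddeev's theorem} \cite[\S1.5]{CTS}. We have $\Br\A^1_k=\Br k$.
\item[(B4)] \emph{Conics} \cite[Proposition~7.2.1]{CTS}. If $C$ is the smooth conic $x^2=ay^2+bz^2$ over $k$, then $\Br k\to\Br C$ is surjective, with kernel generated by $(a,b)$.
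\end{enumerate}
Recall also that if $a$ is a unit at the generic point of $Z$, then $\partial_Z(a,b)$ is the square class of $a^{\operatorname{ord}_Z b}$.

\subsection{The conic bundle}
The surface $X$ is smooth, and its equation can be written as
\[
  (w-y^2)(w+y^2)=(x^2-mz^2)(x^2+mz^2).
\]
The four factors have no common zero, so, as in \cite[Proposition~5.2]{AL},
\[
  [s:t]=[x^2-mz^2:w-y^2]=[w+y^2:x^2+mz^2]
\]
defines a morphism $\pi\colon X\to\PP^1$, and $\theta=t/s$. The relations $s(w-y^2)=t(x^2-mz^2)$ and $t(w+y^2)=s(x^2+mz^2)$ determine $w$ from the other coordinates. Eliminating $w$ identifies $X$ with the surface
\begin{equation}\label{eq:conic}
  m(s^2+t^2)z^2=(t^2-s^2)x^2+2st\,y^2
\end{equation}
in $\PP^1\times\PP^2$. A fibre of $\pi$ is singular exactly when one of the three coefficients vanishes. This happens above five closed points $P$:
\[
\renewcommand{\arraystretch}{1.2}
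\begin{array}{c|ccccc}
P&\theta=0&\theta=\infty&\theta=1&\theta=-1&\theta^2=-1\\\hline
\text{fibre}&x^2=-mz^2&x^2=mz^2&y^2=mz^2&y^2=-mz^2&x^2=\theta y^2\\
a_P&-m&m&m&-m&2
\end{array}
\]
Each of these fibres is a pair of conjugate lines defined over the quadratic extension $\Q(P)(\sqrt{a_P})$ of $\Q(P)$. In the last column we have used $2\theta=(1+\theta)^2$. At all other closed points we put $a_P=1$.

\section{The Brauer group of the affine surface}\label{sec:brauer}

We begin with the projective surface.

\begin{proposition}\label{prop:X}
The classes $\alpha$ and $\beta$ lie in $\Br X$ and form a basis of $\Br X/\Br\Q\simeq(\Z/2\Z)^2$.
\end{proposition}

\begin{proof}
Apply (B4) to the generic fibre of $\pi$. Every element of $\Br X$ is of the form $\pi^*A$ with $A\in\Br\Q(\theta)$, and the kernel of $\pi^*$ is generated by
\[
  \gamma=\bigl(-m(1-\theta^4),\,2\theta(1-\theta^2)\bigr),
\]
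whose residue at $0$ is $-m$. The fibre above any closed point $P$ is integral, and the algebraic closure of $\Q(P)$ in its function field is $\Q(P)(\sqrt{a_P})$. Hence (B1), together with (B2) applied on the smooth locus of $\pi$, gives
\begin{equation}\label{eq:criterion}
  \pi^*A\in\Br X\quad\Longleftrightarrow\quad \partial_PA\in\{1,a_P\}\ \text{ for all closed points }P\in\PP^1 .
\end{equation}
The only non-trivial residues of $(m,1-\theta)$ are $m$ at $1$ and at $\infty$. The only one of $(2,1+\theta^2)$ is $2$ at $\theta^2=-1$. So $\alpha,\beta\in\Br X$.

Now let $A$ satisfy \eqref{eq:criterion}. After adding multiples of $\gamma$, $\alpha$ and $\beta$ in turn, we may assume that $A$ is unramified on $\A^1\setminus\{-1\}$. By (B3), either $A$ or $A+(-m,1+\theta)$ is then constant. The second case would give $\partial_\infty A=-m\notin\{1,m\}$, so $A$ is constant. Thus $\alpha$ and $\beta$ generate $\Br X/\Br\Q$.

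Finally, each of $\alpha$, $\beta$, $\alpha+\beta$ is ramified somewhere on $\PP^1$ but not at $0$. None of them can therefore lie in $\Br\Q$ or in $\gamma+\Br\Q$.
\end{proof}

The boundary $D=\{z=0\}$ is the smooth genus one curve $w^2=x^4+y^4$. It contains the set of four rational points
\[
  T=\bigl\{[x:y:z:w]=[0:1:0:\pm1],\ [1:0:0:\pm1]\bigr\}.
\]

\begin{lemma}\label{lem:D}
A class $\chi\in\HH^1(D,\Q/\Z)$ that vanishes at every point of $T$ is zero.
\end{lemma}

\begin{proof}
Take a point of $T$ as the origin of $D$. The involution $x\mapsto-x$ fixes each point of $T$, so it is multiplication by $-1$ and $T=D[2]$. The curve $D$ has good reduction at $3$, since $x^4+1$ is separable modulo $3$.

If $\chi$ has order $n$, it defines a connected cyclic \'etale cover $E\to D$ of degree $n$, and all the points above $T$ are rational. Choose one above the origin. Then $E$ is an elliptic curve isogenous to $D$, and the preimage of $T$ is a subgroup of $E(\Q)$ of order $4n$.

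Isogenous elliptic curves have the same primes of good reduction \cite[VII.7.2]{Sil}, and reduction at an odd prime of good reduction is injective on the torsion of $E(\Q)$ \cite[VII.3.4]{Sil}. A Weierstrass cubic over $\F_3$ has at most $2\cdot3+1=7$ points. Hence $4n\leq7$, and $n=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:brauer}]
Let $A\in\Br U$ and $\chi=\partial_DA\in\HH^1(D,\Q/\Z)$. By (B1), Proposition~\ref{prop:X} and Lemma~\ref{lem:D}, it is enough to prove that $\chi(P)=0$ for $P\in T$. By the symmetry between $x$ and $y$ we may take $P=[0:1:0:\varepsilon]$, with $\varepsilon=\pm1$.

Let $\mu$ be either $\sqrt m$ or $\sqrt{-m}$, and let $K=\Q(\mu)$. Under the morphism
\[
  \PP^1_K\longrightarrow X,\qquad [y:z]\longmapsto[\mu z:y:z:\varepsilon y^2],
\]
the preimage of $D$ is the reduced point $z=0$, which maps to $P$. The pull-back of $A$ to $\A^1_K$ is constant by (B3), so its residue at this point is zero. By (B2), the character $\chi(P)$ of $\Gal(\overline\Q/\Q)$ vanishes on $\Gal(\overline\Q/K)$. The two choices of $\mu$ give two distinct subgroups of index $2$, which together generate $\Gal(\overline\Q/\Q)$. Thus $\chi(P)=0$.
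\end{proof}

\section{Local invariants}\label{sec:local}

From here on the invariants of $\alpha$ and $\beta$ are written multiplicatively, as Hilbert symbols. The values of the symbol that we need are in \cite[Chapter~III]{Ser}. Since $2>0$, the invariant of $\beta$ at the real place is always $1$.

Let $p$ be a prime and $P=(x,y,w)\in\cU(\Z_p)$. Write $\pi(P)=[s:t]$ with $s,t\in\Z_p$ not both divisible by $p$, and put $N=s^2+t^2$. As $U$ is smooth, the points with $N\neq0$ are dense in $\cU(\Z_p)$. By local constancy, it suffices to prove Lemmas~\ref{lem:two} and~\ref{lem:odd} for these points. For them, the representatives $(2,1+\theta^{\pm2})$ of $\beta$ and equation \eqref{eq:conic} give
\begin{equation}\label{eq:N}
  \inv_p\beta(P)=(2,N)_p,\qquad mN=(t^2-s^2)x^2+2st\,y^2 .
\end{equation}

\subsection{The two-adic place}
The parity observation that opens the next proof is also the first step of \cite[Lemma~4.2]{AH}.

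\begin{lemma}\label{lem:two}
If $m\equiv\pm3\pmod8$, then $\inv_2\beta(P)=-1$ for all $P\in\cU(\Z_2)$.
\end{lemma}

\begin{proof}
We have $m^2\equiv9\pmod{16}$. Both $x$ and $y$ are odd, for otherwise $w^2\equiv7$ or $8\pmod{16}$. Put
\[
  g=(t^2-s^2)+2st=(s+t)^2-2s^2 .
\]
This is a unit if $s+t$ is odd, and twice a unit if $s$ and $t$ are both odd. In either case $g$ divides $t^2-s^2$ and $2st$ in $\Z_2$. Since $x^2\equiv y^2\equiv1\pmod8$, equation \eqref{eq:N} shows that $mN/g$ lies in $1+8\Z_2$, so it is a square. As $g$ is a norm from $\Q_2(\sqrt2)$, we get $(2,N)_2=(2,m)_2=-1$.
\end{proof}

\subsection{Odd primes}
The next two lemmas identify the odd primes at which $\beta$ can be non-trivial.

\begin{lemma}\label{lem:odd}
Let $p$ be an odd prime, and suppose that $\inv_p\beta(P)=-1$ for some $P\in\cU(\Z_p)$. Then $p\equiv5\pmod8$ and $v_p(m)$ is odd.
\end{lemma}

\begin{proof}
The equality $(2,N)_p=-1$ says that $2$ is not a square modulo $p$ and that $v_p(N)$ is odd. In particular $t^2\equiv-s^2\pmod p$. So $s$ and $t$ are units and $-1$ is a square modulo $p$, whence $p\equiv5\pmod8$.

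We also have $(s+t)^2\equiv2st\not\equiv0\pmod p$. The quadratic form in $x,y$ in \eqref{eq:N} therefore reduces to $(s+t)^2y^2-2s^2x^2$, which is anisotropic over $\F_p$. Consequently its non-zero values have even valuation. Thus $v_p(mN)$ is even, and $v_p(m)$ is odd.
\end{proof}

In the other direction we use two points with $x\equiv y\equiv0\pmod q$, as in Case~C of \cite[Lemma~4.4]{AH}.

\begin{lemma}\label{lem:five}
Let $q\equiv5\pmod8$ be a prime with $v_q(m)$ odd, and let $\varepsilon=\pm1$. There is a point $P\in\cU(\Z_q)$ with $\inv_q\alpha(P)=\varepsilon$ and $\inv_q\beta(P)=-1$.
\end{lemma}

\begin{proof}
By Hensel's lemma, the equation $1+\theta^2=2m\theta$ has two roots $\theta_1,\theta_2\in\Z_q^\times$. The point $(0,\,m,\,m^2-m\theta_j)$ lies in $\cU(\Z_q)$, and the function $\theta$ takes the value $\theta_j$ there. At both points the invariant of $\beta$ is $(2,2m\theta_j)_q=(2,m)_q=-1$. The invariants of $\alpha$ at the two points are different, because their product is
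\[
  \bigl(m,(1-\theta_1)(1-\theta_2)\bigr)_q=(m,2-2m)_q=(m,2)_q=-1 . \qedhere
\]
\end{proof}

\section{The integral Brauer--Manin obstruction}\label{sec:proof}

It remains to supply local points. The points $(1,1,\sqrt{2-m^2})$ and $(0,1,\sqrt{1-m^2})$ below are taken from \cite[Lemma~5.1]{AH}.

\begin{lemma}\label{lem:points}
The set $\cU(\Z_v)$ is non-empty for every place $v$. Unless $v=2$ and $m\equiv\pm3\pmod8$, it contains a point at which $\alpha$ and $\beta$ both have invariant $1$.
\end{lemma}

\begin{proof}
Since $2-m^2\equiv1\pmod8$, we have $(1,1,\sqrt{2-m^2})\in\cU(\Z_2)$, which settles the excluded case. Otherwise one of the four cases below applies. Indeed, the first two cover $v=\infty$ and $v=2$, and for $p\nmid2m$ at least one of $-m$, $m$, $-1$ is a square in $\Z_p$.
\begin{enumerate}
\item If $-m$ is a square in $\Z_v$, take $(\sqrt{-m},0,0)$. Here $\theta=0$, so $1-\theta=1+\theta^2=1$.
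\item If $m$ is a square in $\Z_v$, then $\alpha$ is zero over $\Q_v$. Take $(0,\sqrt m,0)$. Here $\theta=1$, and $\beta$ has invariant $(2,2)_v=1$.
\item If $v=p$ divides $m$, take $(0,1,w)$ with $w^2=1-m^2$ and $w\equiv1\pmod p$. Here $\theta=m/(w+1)\in p\Z_p$, so $1-\theta$ and $1+\theta^2$ are squares.
\item If $v=p\nmid2m$ and $i^2=-1$ for some $i\in\Z_p$, take $(0,0,im)$. Here $\alpha$ has invariant $(m,1+i)_p=1$, as both entries are units, and $\beta$ has invariant $1$ by Lemma~\ref{lem:odd}.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:points}, the set $\cU(\A_\Z)$ is non-empty. By Theorem~\ref{thm:brauer}, a point $(P_v)$ of it lies in $\cU(\A_\Z)^{\Br}$ exactly when
\begin{equation}\label{eq:BM}
  \prod_v\inv_v\alpha(P_v)=\prod_v\inv_v\beta(P_v)=1 .
\end{equation}
When $\omega_5(m)=0$, the number $\omega_3(m)$ is odd if and only if $m\equiv\pm3\pmod8$. We must therefore show that \eqref{eq:BM} is insoluble in the first of the following cases and soluble in the other two.

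\emph{Case 1: $m\equiv\pm3\pmod8$ and $\omega_5(m)=0$.} By Lemmas~\ref{lem:two} and~\ref{lem:odd}, the invariant of $\beta$ is always $-1$ at $2$ and always $1$ at every other place. So \eqref{eq:BM} never holds.

\emph{Case 2: $m\equiv\pm3\pmod8$ and $\omega_5(m)>0$.} Take any $P_2\in\cU(\Z_2)$. By Lemma~\ref{lem:two}, $\inv_2\beta(P_2)=-1$. Lemma~\ref{lem:five} gives an odd prime $q$ and a point $P_q$ at which $\alpha$ and $\beta$ have the same invariants as at $P_2$. With the points of Lemma~\ref{lem:points} at the remaining places, \eqref{eq:BM} holds.

\emph{Case 3: $m\equiv\pm1\pmod8$.} The points of Lemma~\ref{lem:points} make every factor in \eqref{eq:BM} equal to $1$.
\end{proof}

\begin{remark}
In Case 1, the absence of integer solutions can be seen without Brauer groups. Given a solution, write its image under $\pi$ as $[s:t]$ with coprime $s,t\in\Z$. The proof of Lemma~\ref{lem:two} shows that the odd part of $s^2+t^2$ is congruent to $\pm3$ modulo $8$. Some prime $p\equiv\pm3\pmod8$ then divides $s^2+t^2$ to an odd power, and the proof of Lemma~\ref{lem:odd} gives $\omega_5(m)>0$.
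\end{remark}

\end{document}
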